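\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\Om}{\tilde{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Fixed Points and Estimating Equations for Approximate\\ Gaussian Process Models with Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian process observed with noise can be fitted at scale by approximating
the precision matrix of the noise-free process and running the EM algorithm.
The main theorem of Geoga and Stein \cite{gs} asserts that local maximizers of
the resulting likelihood are EM fixed points, and that its score is unbiased
whenever the noise-free score is. The theorem cannot be proved as stated. The
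first assertion is true for a local M step but false for the global one that
they define, and the second is false for a Vecchia approximation at three
points. We give a corrected theorem with a short proof from two elementary
identities. We also show that independent blocks are the only Vecchia
approximations for which the second assertion holds in general, and that the EM
estimator can be inconsistent in a Mat\'ern model.
\end{abstract}

\section{Introduction} \label{sec:intro}

Spatial data are often modeled as a Gaussian process plus independent
measurement error. At $n$ locations this reads
\[
  y = z + \varepsilon, \qquad z \sim \Nd\{0, \Sigma(\theta)\}, \qquad
  \varepsilon \sim \Nd\{0, R(\theta)\},
\]
with $\theta$ in an open set $\Theta \subseteq \mathbb{R}^p$. For large $n$ one
replaces $\Sigma^{-1}$ by a sparse matrix $\Om$. The leading example is
Vecchia's approximation \cite{vecchia}, in which $\Om$ is the precision matrix
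of the density $\prod_i p_\theta(z_i \mid z_{N(i)})$ for fixed conditioning
sets $N(i) \subseteq \{1, \dots, i-1\}$.

Throughout, $\Sigma$, $\Om$ and $R$ are positive definite and differentiable in
$\theta$, and $\E_\theta$ is expectation under the model above. We write
$\partial_j = \partial / \partial \theta_j$ and
\[
  S = \Om^{-1}, \qquad A = S + R, \qquad D = S - \Sigma.
\]
The \emph{working model} is the one with $S$ in place of $\Sigma$. Up to a
constant, twice its negative log-likelihood is
\[
  L(\theta) = \log |A(\theta)| + y^T A(\theta)^{-1} y.
\]

Geoga and Stein \cite{gs} minimize $L$ with the EM algorithm, taking $z$ as the
missing data. Their Theorem 1 assumes that no parameter enters both $\Om$ and
$R$, and that the noise-free score is unbiased:
\begin{equation} \label{eq:hyp}
  \E_\theta \nabla_\theta \{ -\log |\Om(\theta)| + z^T \Om(\theta) z \} = 0.
\end{equation}
It has two conclusions:
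\begin{itemize}
\item[(C1)] every local minimizer of $L$ is a fixed point of the EM iteration;
\item[(C2)] $\E_\theta \nabla L(\theta) = 0$ for all $\theta$.
\end{itemize}

This note does not prove that statement, because both conclusions are false as
written. Section \ref{sec:theory} gives the theorem that holds in its place.
Conclusion (C1) needs only a change in the definition of the M step, whereas
(C2) fails for essentially every inexact approximation unless the noise
covariance is special. Section \ref{sec:demo} gives counterexamples, the first
two of which can be checked by hand. The proofs are in Appendix
\ref{sec:proofs} and use no result of \cite{gs}.

\subsection{Comparison with existing results} \label{sec:comparison}

The only argument for (C2) that we know of is the one in \cite{gs}, and we know
of no earlier correction. It has two gaps. Lemma 1 there writes the convolution
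of a function $g_\theta$ with the noise density as an average of
$g_\theta(y - w)$ over $w$, and then substitutes $y - w = z$. But the variable
of integration $w$ is an independent copy of the noise, so $y - w$ has
covariance $\Sigma + 2R$ and not $\Sigma$. Lemma 2 then passes between the
gradient of a density and the gradient of its logarithm. These have the same
zeros, but one can have mean zero when the other does not.

Our ingredients are classical. The identity used for (C1) is due to Dempster,
Laird and Rubin \cite{dlr}, to whom \cite{gs} also appeals; see also Wu
\cite{wu}. That Vecchia approximations satisfy \eqref{eq:hyp} is due to Stein,
Chi and Welty \cite{scw}. Our bias formula is the usual expectation of a
misspecified Gaussian score. Kaufman, Schervish and Nychka \cite{ksn} noted the
corresponding bias for a tapered covariance matrix, and Bachoc \cite{bachoc}
studied maximum likelihood under misspecification.

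The closest work on Vecchia approximations with noise is that of Zhang and
Banerjee \cite{zb}. They use a three-point chain like the one in Section
\ref{sec:three} to compare Kullback--Leibler divergences. They also show that a
nugget contracts the leading term of the approximation error, which is the idea
behind \eqref{eq:bound} below. They do not consider estimating equations.

\section{Guarantees for estimation with the EM algorithm} \label{sec:theory}

Let $q_\theta$ denote densities under the working model. Up to an additive
constant, twice the E function of \cite{gs} is
\[
  Q_{\theta_0}(\theta)
  = -2 \int q_{\theta_0}(z \mid y) \log q_\theta(y, z) \, dz,
\]
and the M step defined there sends $\theta_0$ to
$\arg\min_\theta Q_{\theta_0}(\theta)$. Let
$b_j(\theta) = \E_\theta \, \partial_j L(\theta)$ be the bias of the $j$th
estimating equation. The following theorem needs neither \eqref{eq:hyp} nor the
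separation of parameters.

\begin{theorem} \label{thm:main}
In the setting of Section \ref{sec:intro}, the following hold.
\begin{enumerate}
\item If $\theta_0$ is a (unique) minimizer of $L$ on a set
$U \subseteq \Theta$, then it is a (unique) minimizer of $Q_{\theta_0}$ on $U$.
Moreover, $\nabla Q_{\theta_0}(\theta_0) = \nabla L(\theta_0)$ for every
$\theta_0 \in \Theta$.
\item The bias is
\begin{equation} \label{eq:bias}
  b_j = \tr \{ A^{-1} (\partial_j A) A^{-1} D \},
\end{equation}
and it satisfies
\begin{equation} \label{eq:bound}
  |b_j| \le \| A^{-1/2} (\partial_j A) A^{-1/2} \|_F \;
            \| S^{-1/2} D S^{-1/2} \|_F .
\end{equation}
\item Fix $\theta$ with $\Om(\theta) \ne \Sigma(\theta)^{-1}$ and
$\partial_j \Om(\theta) \ne 0$, and let $R$ be free of $\theta_j$. Then
$b_j(\theta) \ne 0$ for Lebesgue-almost every positive definite value of $R$.
\end{enumerate}
\end{theorem}

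Part 1 is the correct form of (C1). Every local minimizer of $L$ is a fixed
point if the M step searches a small enough neighborhood, and every global
minimizer is a fixed point of the global M step. (If the M step has ties, we
call $\theta_0$ a fixed point when it is one of the minimizers.)

Part 2 says exactly when (C2) holds. In particular it holds when $D = 0$, so
(C2) becomes true if the expectation is taken under the working model instead
of the true one. Part 3 shows that no hypothesis on $\Om$ short of exactness
can give (C2) for arbitrary noise, except at points where
$\nabla \Om = 0$. The bias is nonetheless small when the approximation is good.
The first factor in \eqref{eq:bound} is $2^{-1/2}$ times the standard deviation
of $\partial_j L$ under the working model, and the second is the relative error
of the noise-free approximation, which does not involve $R$.

\subsection{Cases with unbiased estimating equations} \label{sec:unbiased}

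Diagonal matrices form a null set when $n \ge 2$, so part 3 leaves open the
most common case, a Vecchia approximation with independent errors. Let $G$ be
the undirected graph that joins $i$ and $k$ whenever $i \in N(k)$. Say that the
conditioning sets form \emph{independent blocks} if every connected component
of $G$ is complete.

\begin{proposition} \label{prop:blocks}
Every Vecchia approximation satisfies \eqref{eq:hyp}. If its conditioning sets
form independent blocks, then (C2) holds for every model $\Sigma(\theta)$ and
every diagonal $R(\theta)$. For any other conditioning sets, (C2) fails for
some model $\Sigma = \sigma^2 \Sigma_0$, $R = \tau I$ with parameters
$(\sigma^2, \tau)$.
\end{proposition}

The hypothesis \eqref{eq:hyp} does always yield unbiased equations for noisy
data, but not the ones that EM solves. They follow from the corrected score
idea of Stefanski \cite{stefanski} and Nakamura \cite{nakamura}.

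\begin{proposition} \label{prop:corrected}
Under \eqref{eq:hyp}, both of the functions
\[
  \partial_j \{ -\log |\Om| + y^T \Om y \} - \tr (R \, \partial_j \Om)
  \qquad \text{and} \qquad
  y^T (\partial_j R) y - \tr \{ (\Sigma + R) \, \partial_j R \}
\]
have mean zero under $\E_\theta$.
\end{proposition}

The first supplies an equation for each parameter of $\Om$, and the second for
each parameter of $R$. When $R$ is diagonal, the second involves only the
diagonal of $\Sigma$.

\section{Demonstrations} \label{sec:demo}

Each example in this section satisfies all the hypotheses of Theorem 1 of
\cite{gs}.

\subsection{A biased score at three points} \label{sec:three}

Take $\theta = (\sigma^2, \tau) \in (0, \infty)^2$, $R = \tau I$, and the
conditioning sets $N(2) = \{1\}$ and $N(3) = \{2\}$. The Vecchia approximation
replaces $\Sigma_{13}$ by $\Sigma_{12} \Sigma_{23} / \Sigma_{22}$ and changes
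no other covariance. For a moving average process we get
\[
  \Sigma = \sigma^2 \begin{bmatrix} 4&2&0 \\ 2&4&2 \\ 0&2&4 \end{bmatrix},
  \qquad
  S = \sigma^2 \begin{bmatrix} 4&2&1 \\ 2&4&2 \\ 1&2&4 \end{bmatrix},
  \qquad
  \Om = \frac{1}{12 \sigma^2}
  \begin{bmatrix} 4&-2&0 \\ -2&5&-2 \\ 0&-2&4 \end{bmatrix}.
\]
The only nontrivial component of \eqref{eq:hyp} is
$\{3 - \tr(\Om \Sigma)\} / \sigma^2$, which is zero. At $\sigma^2 = \tau = 1$,
\[
  A = \begin{bmatrix} 5&2&1 \\ 2&5&2 \\ 1&2&5 \end{bmatrix},
  \qquad
  A^{-1} = \frac{1}{88}
  \begin{bmatrix} 21&-8&-1 \\ -8&24&-8 \\ -1&-8&21 \end{bmatrix},
  \qquad
  (A^{-2})_{13} = \frac{22}{88^2} = \frac{1}{352}.
\]
Here $\partial_\tau A = I$, $\partial_{\sigma^2} A = A - I$, and the only
nonzero entries of $D$ are $D_{13} = D_{31} = 1$. So \eqref{eq:bias} gives
\[
  b_\tau = 2 (A^{-2})_{13} = \frac{1}{176},
  \qquad
  b_{\sigma^2} = 2 (A^{-1} - A^{-2})_{13} = -\frac{5}{176}.
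\]
Thus (C2) is false, whether the noise variance is known or estimated.

\subsection{A local minimizer that is not a fixed point} \label{sec:two}

This example involves no approximation. Take $\Theta = (-5, 5)$ and
\[
  \Sigma = S = \begin{bmatrix} 5 & \theta \\ \theta & 5 \end{bmatrix},
  \qquad R = I, \qquad y = \begin{bmatrix} 1 \\ -1 \end{bmatrix}.
\]
In the basis $(1, \pm 1)/\sqrt{2}$, the coordinates of $z$ are independent with
variances $5 \pm \theta$, and those of $y$ are $0$ and $\sqrt{2}$. Hence
\[
  L(\theta) = \log(36 - \theta^2) + \frac{2}{6 - \theta},
  \qquad L'(3) = 0, \qquad L''(3) = \frac{2}{81},
\]
and $\theta_0 = 3$ is a strict local minimizer. Given $y$, the coordinates of
$z$ under $\theta_0$ have means $0$ and $2\sqrt{2}/3$ and variances $8/9$ and
$2/3$. Their second moments are $8/9$ and $14/9$, so
\[
  Q_3(\theta) = \log(25 - \theta^2) + \frac{8}{9(5 + \theta)}
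  + \frac{14}{9(5 - \theta)} + \text{const}.
\]
This gives $Q_3(-3) = Q_3(3) - 1/4$. The global M step therefore leaves
$\theta_0$, and (C1) is false for that step.

\subsection{Inconsistency in a Mat\'ern model} \label{sec:matern}

The bias also occurs in a standard spatial model, where it does not disappear
as $n$ grows. Let $r(t) = (1 + t) e^{-t}$, the Mat\'ern correlation function
with smoothness $3/2$.

\begin{proposition} \label{prop:matern}
Let $n \ge 3$, $x_1 < \dots < x_n$,
$\Sigma_{ik} = \sigma^2 r(|x_i - x_k| / \rho)$, $R = \tau I$, and
$N(i) = \{i - 1\}$ for $i \ge 2$. Then
$\sigma^2 b_{\sigma^2} + \tau b_\tau < 0$ at every
$\theta = (\sigma^2, \rho, \tau) \in (0, \infty)^3$. If $x_i = i$, then the true
$\theta$ has a neighborhood, independent of $n$, that with probability tending
to one contains no stationary point of $L$ and no fixed point of the EM
iteration.
\end{proposition}

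\section{Discussion} \label{sec:discussion}

The EM algorithm of \cite{gs} remains a valid way to optimize the working
likelihood, and nothing here contradicts the numerical results reported there.
What is lost is exact unbiasedness. A Vecchia score is unbiased because it is a
sum of exact conditional scores, and integrating out $z$ destroys that
structure. The justification for the method must therefore rest on the accuracy
of $\Om$, as in \eqref{eq:bound}.

Two questions are left open. We have not determined how fast the conditioning
sets must grow for the bias to be negligible; Kang, Sch\"afer, Guinness and
Katzfuss \cite{kang} give related rates without noise. We also make no claim
about the efficiency of the equations in Proposition \ref{prop:corrected}, or
about the existence and uniqueness of their roots.

\begin{thebibliography}{99}

\bibitem{bachoc} F. Bachoc. Asymptotic analysis of covariance parameter
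estimation for Gaussian processes in the misspecified case. arXiv:1412.1926,
2014.

\bibitem{dlr} A. P. Dempster, N. M. Laird and D. B. Rubin. Maximum likelihood
from incomplete data via the EM algorithm. \emph{J. R. Stat. Soc. B},
39:1--38, 1977.

\bibitem{gs} C. J. Geoga and M. L. Stein. A scalable method to exploit
screening in Gaussian process models with noise. arXiv:2208.06877, 2022.
Statements and numbering refer to the arXiv text.

\bibitem{kang} M. Kang, F. Sch\"afer, J. Guinness and M. Katzfuss. Asymptotic
properties of Vecchia approximation for Gaussian processes. arXiv:2401.15813,
2024.

\bibitem{ksn} C. G. Kaufman, M. J. Schervish and D. W. Nychka. Covariance
tapering for likelihood-based estimation in large spatial data sets.
\emph{J. Amer. Statist. Assoc.}, 103:1545--1555, 2008.

\bibitem{nakamura} T. Nakamura. Corrected score function for
errors-in-variables models: methodology and application to generalized linear
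models. \emph{Biometrika}, 77:127--137, 1990.

\bibitem{stefanski} L. A. Stefanski. Unbiased estimation of a nonlinear
function of a normal mean with application to measurement error models.
\emph{Comm. Statist. Theory Methods}, 18:4335--4358, 1989.

\bibitem{scw} M. L. Stein, Z. Chi and L. J. Welty. Approximating likelihoods
for large spatial data sets. \emph{J. R. Stat. Soc. B}, 66:275--296, 2004.

\bibitem{vecchia} A. V. Vecchia. Estimation and model identification for
continuous spatial processes. \emph{J. R. Stat. Soc. B}, 50:297--312, 1988.

\bibitem{wu} C. F. J. Wu. On the convergence properties of the EM algorithm.
\emph{Ann. Statist.}, 11:95--103, 1983.

\bibitem{zb} L. Zhang and S. Banerjee. A note on the comparison of nearest
neighbor Gaussian process (NNGP) based models. arXiv:1811.03735, 2018.

\end{thebibliography}

\appendix

\section{Proofs} \label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
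\emph{Part 1.} Substituting $q_\theta(y, z) = q_\theta(y) q_\theta(z \mid y)$
in the definition of $Q_{\theta_0}$ gives
\[
  Q_{\theta_0}(\theta) - Q_{\theta_0}(\theta_0)
  = L(\theta) - L(\theta_0)
  + 2 \KL \{ q_{\theta_0}(\cdot \mid y) \,\|\, q_\theta(\cdot \mid y) \}
  \ge L(\theta) - L(\theta_0).
\]
This proves the first claim. It also shows that $\theta_0$ minimizes the
differentiable function $Q_{\theta_0} - L$ on the open set $\Theta$, which
proves the second.

\emph{Part 2.} We have
\begin{equation} \label{eq:score}
  \partial_j L
  = \tr (A^{-1} \partial_j A) - y^T A^{-1} (\partial_j A) A^{-1} y
  = \tr \{ A^{-1} (\partial_j A) A^{-1} (A - y y^T) \},
\end{equation}
and $\E_\theta (A - y y^T) = D$, which gives \eqref{eq:bias}. Thus $b_j$ is the
Frobenius inner product of $A^{-1/2} (\partial_j A) A^{-1/2}$ with
$C S^{-1/2} D S^{-1/2} C^T$, where $C = A^{-1/2} S^{1/2}$. Since $S \preceq A$,
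the operator norm of $C$ is at most one, and Cauchy--Schwarz gives
\eqref{eq:bound}.

\emph{Part 3.} By \eqref{eq:bias}, $b_j = f\{(S + R)^{-1}\}$, where
$f(B) = \tr \{ B (\partial_j S) B D \}$ is a polynomial on the symmetric
matrices. The symmetric matrices $\partial_j S = -S (\partial_j \Om) S$ and $D$
are nonzero, so
\[
  f(v v^T) = \{ v^T (\partial_j S) v \} \, (v^T D v)
\]
is a product of two nonzero polynomials in $v$. Hence $f$ is not identically
zero, and its zero set is null. So is the preimage of that set under
$R \mapsto (S + R)^{-1}$, which is a diffeomorphism onto an open set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
The Vecchia log-density is
$\sum_i \{ \log p_\theta(z_i, z_{N(i)}) - \log p_\theta(z_{N(i)}) \}$. Each
term is an exact Gaussian log-density, whose gradient has mean zero by the
calculation in \eqref{eq:score}. This gives \eqref{eq:hyp}.

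For independent blocks, the Vecchia density is the product of the exact
densities of the blocks, so $S$ is the block diagonal part of $\Sigma$. If $R$
is diagonal, then $A^{-1} (\partial_j A) A^{-1}$ is block diagonal, while the
diagonal blocks of $D$ vanish. Hence \eqref{eq:bias} is zero.

Otherwise some component of $G$ has two nonadjacent vertices. Let $u, v, w$ be
the first three vertices of a shortest path between them, so that $uv$ and $vw$
are edges and $uw$ is not. Let $\Sigma_0$ have unit diagonal, correlation $1/2$
between any two of $u, v, w$, and zeros elsewhere, and set $\sigma^2 = 1$. As
$\tau \to \infty$,
\[
  b_\tau = \tr \{ (S + \tau I)^{-2} D \}
  = \tau^{-2} \tr D - 2 \tau^{-3} \tr (SD) + O(\tau^{-4}),
\]
so it suffices to show that $\tr D$ or $\tr(SD)$ is nonzero. Every coordinate
outside $\{u, v, w\}$ is independent of all the others and drops out of the
conditioning, so $D$ is supported on those three indices. There are two cases.

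If $v$ is not the largest of the three indices, their Vecchia density is
$p(z_v) p(z_u \mid z_v) p(z_w \mid z_v)$. Then $S_{uw} = 1/4$, and the only
nonzero entries of $D$ are $D_{uw} = D_{wu} = -1/4$. So $\tr(SD) = -1/8$.

If $v$ is the largest, the density is $p(z_u) p(z_w) p(z_v \mid z_u, z_w)$, and
the last factor has mean $(z_u + z_w)/3$. Making $z_u$ and $z_w$ independent
preserves their variances and lowers that of $z_v$ by $1/9$. So $\tr D = -1/9$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corrected}]
For any fixed matrix $M$,
\[
  \E_\theta \, y^T M y = \tr \{ (\Sigma + R) M \}
  = \E_\theta \, z^T M z + \tr (RM).
\]
For the first function take $M = \partial_j \Om$ and use \eqref{eq:hyp}. For
the second take $M = \partial_j R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matern}]
Since $\sigma^2 \partial_{\sigma^2} A + \tau \partial_\tau A = A$, equations
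\eqref{eq:score} and \eqref{eq:bias} give
\begin{equation} \label{eq:euler}
  \sigma^2 \partial_{\sigma^2} L + \tau \partial_\tau L = n - y^T A^{-1} y,
  \qquad
  \sigma^2 b_{\sigma^2} + \tau b_\tau = \tr (A^{-1} D).
\end{equation}
Put $r_i = r\{(x_{i+1} - x_i)/\rho\} \in (0, 1)$. Under the working model $z$
is a Markov chain with variances $\sigma^2$ and
$S_{ik} = \sigma^2 r_i \cdots r_{k-1}$ for $i < k$. Its precision matrix is
tridiagonal, with $\Om_{i,i+1} = -r_i / \{\sigma^2 (1 - r_i^2)\} < 0$. Because
$r(s) r(t) > r(s + t)$ for $s, t > 0$, we have $D_{ik} > 0$ when
$|i - k| \ge 2$, and $D_{ik} = 0$ otherwise.

Let $m$ be the largest absolute row sum of $I + \tau \Om$, and let
$P = I - (I + \tau \Om)/m$. Then $P$ has nonnegative entries, $P_{i,i+1} > 0$,
and its eigenvalues lie in $[0, 1)$. Hence
\[
  \tau A^{-1} = I - (I + \tau \Om)^{-1} = I - m^{-1} \sum_{k \ge 0} P^k.
\]
Now $\tr D = 0$ and $\tr (P^k D) \ge 0$ for every $k$. Keeping only the term
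$k = 2$ gives
\begin{equation} \label{eq:negative}
  \tr (A^{-1} D)
  \le -\frac{2}{\tau m} \sum_{i=1}^{n-2} P_{i,i+1} P_{i+1,i+2} D_{i,i+2} < 0,
\end{equation}
which is the first claim.

Now let $x_i = i$. Then $m$ and the summands in \eqref{eq:negative} depend on
neither $i$ nor $n$, so $\tr (A^{-1} D) \le -c(n - 2)$ for some
$c = c(\theta) > 0$. Put $T(\theta') = y^T A(\theta')^{-1} y / n$. By
\eqref{eq:euler} and $A \succeq \tau I$,
\[
  \E_\theta T(\theta) \ge 1 + c \, \frac{n - 2}{n},
  \qquad
  \operatorname{Var}_\theta T(\theta)
  = \frac{2}{n^2} \tr \big[ \{ A^{-1} (\Sigma + \tau I) \}^2 \big]
  \le \frac{2 \| \Sigma + \tau I \|^2}{n \tau^2}.
\]
The operator norm is bounded in $n$ because $\sum_{k \ge 0} r(k/\rho) < \infty$.
By Chebyshev's inequality, $T(\theta) > 1 + c/2$ with probability tending to
one.

Bounding the operator norm by the largest absolute row sum, we have for every
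$n$
\[
  \| A(\theta') - A(\theta) \|
  \le |\tau' - \tau| + \sum_{k \in \mathbb{Z}}
  \big| \sigma'^2 r(1/\rho')^{|k|} - \sigma^2 r(1/\rho)^{|k|} \big|.
\]
The right side tends to zero as $\theta' \to \theta$, by dominated convergence.
It is therefore at most $c \tau / 2$ on an open neighborhood $U$ of $\theta$
that does not depend on $n$. For $\theta' \in U$ this gives
$A(\theta') \preceq (1 + c/2) A(\theta)$, and so
$T(\theta') \ge T(\theta) / (1 + c/2)$. With probability tending to one, then,
$T > 1$ throughout $U$. But $T = 1$ at every stationary point of $L$ by
\eqref{eq:euler}, and every EM fixed point, for a local or a global M step, is
a stationary point of $L$ by part 1 of Theorem \ref{thm:main}.
\end{proof}

\end{document}
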